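\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{times,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\partial\mathbb D}}
\newcommand{\cD}{{\overline{\mathbb D}}}

\title{Reverse Carleson measures by averaging over rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hartmann, Massaneda, Nicolau and
Ortega-Cerd\`a describing the reverse Carleson measures for Hardy spaces.
A single average over rotations handles both the reproducing kernels and the
Carleson windows, and no estimate of the growth rate of the kernel norms is
needed. The proof also covers $p=1$ and shows that the four conditions of the
theorem have the same best constant.
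\end{abstract}

\maketitle

\section{Introduction}

Let $m$ be the normalised Lebesgue measure on the boundary of the unit disk
$\D$. For $0<p<\infty$ the Hardy space $H^p$ consists of the holomorphic
functions on $\D$ for which
\[
 \|f\|_p^p=\sup_{0\le\rho<1}\int_\T|f(\rho\zeta)|^p\,dm(\zeta)<\infty .
\]
The means increase with $\rho$, so $\|f\|_p^p=\int_\T|f|^p\,dm$ when $f$ is
continuous on $\cD$. To an arc $I\subset\T$ of length $|I|=m(I)$ we attach the
Carleson window
\[
 S_I=\{\rho\zeta:\ \zeta\in I,\ 1-|I|\le\rho\le1\}.
\]
By Carleson's theorem (see \cite{Gar}), a measure $\mu$ on the disk satisfies
$\|f\|_{L^p(\mu)}\lesssim\|f\|_p$ on $H^p$ exactly when
$\mu(S_I)\lesssim|I|$ for all arcs $I$.

This note concerns the opposite inequality,
$\|f\|_p\lesssim\|f\|_{L^p(\mu)}$ for $f\in H^p\cap C(\cD)$, where $\mu$
belongs to the set $M_+(\cD)$ of finite positive Borel measures on the closed
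disk. Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza \cite{LLQR} showed
that, among Carleson measures, it is characterised by $\mu(S_I)\gtrsim|I|$.
Hartmann, Massaneda, Nicolau and Ortega-Cerd\`a \cite{HMNO} removed the
Carleson hypothesis for $1<p<\infty$. They also proved that it is enough to
test the inequality on reproducing kernels (the \emph{reverse reproducing
kernel thesis}), and that it holds precisely when the density of $\mu$ on $\T$
is bounded below. For versions in the unit ball see \cite{Dou,Dou2}.

The proof in \cite{HMNO} has two separate parts. In one, the kernel condition
is integrated with respect to area over a thin box, and the resulting integral
is estimated from above and from below. In the other, a thin box is cut into
Carleson windows. The survey \cite{FHR} follows the same plan for $p=2$. The
shortest treatment of the kernel condition that we know is due to Doubtsov,
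Tselishchev and Vasilyev \cite[Section 2]{DTV}. They dispense with the estimate
from below, but keep the area integral and the asymptotics
$\|k_\lambda\|_p^p\simeq(1-|\lambda|)^{1-p}$ for the kernels. They also give an
argument based on multiplication by $z^N$ \cite[Section 3]{DTV}, which starts
from the inequality for all functions and so does not yield the kernel thesis.

From \cite{HMNO} we keep the idea of integrating the hypothesis in its
parameter and applying dominated convergence, and from \cite{DTV} the
observation that upper bounds suffice. What we change is the set of
integration: we stay on one circle $|\lambda|=r$. The integral in $\lambda$ is
then bounded by an integral mean of the very kernel that is being normalised,
so it is at most $1$ by the definition of the norm. What remains is the
classical argument for approximate identities (see \cite[Chapter I]{Katz}), and
it applies equally well to the windows. Thus the asymptotics, the area integral
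and the subdivision of boxes all disappear. The results of \cite{HMNO} on model
spaces are not considered here.

As usual, $A\lesssim B$ stands for an inequality up to a multiplicative
constant, $A\simeq B$ for inequalities in both directions, and $\chi_E$ for the
indicator function of $E$.

\section{Main result}

For $\lambda\in\D$ the reproducing kernel and its normalisation in $H^p$ are
\[
 k_\lambda(z)=\frac1{1-\overline\lambda z},\qquad
 K_\lambda=\frac{k_\lambda}{\|k_\lambda\|_p}.
\]
Given $\mu\in M_+(\cD)$, write $\mu|_\T=w\,m+\mu_s$ with $\mu_s$ singular with
respect to $m$, so that $w$ is the Radon--Nikodym derivative of $\mu|_\T$.

We prove \cite[Theorem 2.1]{HMNO} in the following form.

\begin{theorem}\label{main}
Let $1\le p<\infty$, $\mu\in M_+(\cD)$ and $C>0$. The following conditions are
equivalent:
\begin{enumerate}
\item $\displaystyle\int_\cD|f|^p\,d\mu\ge C\|f\|_p^p$ for all
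$f\in H^p\cap C(\cD)$;
\smallskip
\item $\displaystyle\int_\cD|K_\lambda|^p\,d\mu\ge C$ for all $\lambda\in\D$;
\smallskip
\item $\mu(S_I)\ge C|I|$ for all arcs $I\subset\T$;
\smallskip
\item $w\ge C$ almost everywhere with respect to $m$.
\end{enumerate}
\end{theorem}

The original statement, in which $p>1$ and each condition has its own
unspecified constant, follows at once. As in \cite{HMNO}, the measure need not
be a Carleson measure, and $\mu_s$ is arbitrary.

\begin{proof}
Condition (4) gives $\mu\ge Cm$, and hence (1) and (3), since $I\subset S_I$.
Taking $f=K_\lambda$ in (1) gives (2). We deduce (4) from each of (2) and (3) by
means of one statement, proved at the end.

\medskip
\noindent\emph{Claim.} Let $g_r$, $0<r<1$, be nonnegative Borel functions on
$\cD$ such that
\begin{itemize}
\item[(a)] the mean of $g_r$ over each circle $|z|=\rho$, $0\le\rho\le1$, is at
most $1$;
\item[(b)] $g_r\to0$ as $r\to1$, uniformly on compact subsets of
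$\cD\setminus\{1\}$.
\end{itemize}
Then (4) holds provided that
\begin{equation}\label{test}
 \int_\cD g_r(\overline\zeta z)\,d\mu(z)\ge C,\qquad \zeta\in\T,\ 0<r<1 .
\end{equation}

\medskip
(2) $\Rightarrow$ (4). Take $g_r=|K_r|^p$. Since
$K_r(\overline\zeta z)=K_{r\zeta}(z)$, condition (2) gives \eqref{test}.
Property (a) just says that $\|K_r\|_p\le1$. Property (b) holds because
$k_r(z)\to1/(1-z)$ uniformly on compact subsets of $\cD\setminus\{1\}$, while
by Fatou's lemma and $p\ge1$,
\[
 \liminf_{r\to1}\|k_r\|_p^p\ge\int_\T\frac{dm(\zeta)}{|1-\zeta|^p}=\infty .
\]

(3) $\Rightarrow$ (4). Take $g_r=\chi_{S_{I_r}}/|I_r|$, where $I_r$ is the arc
of length $1-r$ centred at $1$. Condition (3) for the arc $\zeta I_r$ is
\eqref{test}. Each mean in (a) equals $0$ or $1$, and (b) holds because the
windows $S_{I_r}$ shrink to the point $1$.

\medskip
\noindent\emph{Proof of the Claim.} For a closed set $E\subset\T$ put
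\[
 \varphi_r(z)=\int_E g_r(\overline\zeta z)\,dm(\zeta),\qquad z\in\cD .
\]
By (a), $0\le\varphi_r\le1$. If $z\notin E$, then
$\{\overline\zeta z:\zeta\in E\}$ is a compact subset of $\cD\setminus\{1\}$,
so $\varphi_r(z)\to0$ by (b). Integrate \eqref{test} over $\zeta\in E$. Fubini's
theorem and dominated convergence give
\[
 C\,m(E)\le\int_\cD\varphi_r\,d\mu
 \le\mu(E)+\int_{\cD\setminus E}\varphi_r\,d\mu
 \ \longrightarrow\ \mu(E)\qquad(r\to1).
\]
By the inner regularity of $m$, the inequality $C\,m(E)\le\mu(E)$ extends to
all Borel sets $E\subset\T$. This is (4): if $N$ is an $m$-null Borel set
carrying $\mu_s$, then $E=\{w<C\}\setminus N$ satisfies
$C\,m(E)\le\int_E w\,dm$, which forces $m(E)=0$.
\end{proof}

\begin{remark*}
The depth of the windows played no role, except that it tends to zero with
$|I|$. So the proof is unaffected if $|I|$ denotes the unnormalised length, in
which case the constant in (3) becomes $C/2\pi$.

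The best constant in each of the four conditions is the essential infimum of
$w$. The implications (3) $\Rightarrow$ (4) $\Rightarrow$ (1) were already
obtained without loss of constant in \cite{HMNO}; the gain is in the implication
that starts from (2). For composition operators on $H^2$ of a half-plane, a
related equality of best constants is due to Bercovici and Timotin
\cite[Theorem 3.1]{BT}.
\end{remark*}

\section{Failure for smaller exponents}

The hypothesis $p\ge1$ was used only to make $\|k_r\|_p$ tend to infinity. We
close by checking that it cannot be weakened. The last assertion below is
known, apart from the equality of constants, and the passage to powers of the
kernel is taken from \cite[Section 2]{DTV}.

\begin{theorem}
Let $0<p<1$. Every nonzero $\mu\in M_+(\cD)$ satisfies condition {\rm(2)} of
Theorem~\ref{main} for some $C>0$, and the reverse reproducing kernel thesis
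fails in $H^p$. Conditions {\rm(1)}, {\rm(3)} and {\rm(4)} are still
equivalent, with the same constant.
\end{theorem}

\begin{proof}
For $\zeta\in\T$ and $0\le r<1$ we have
$|1-\zeta|\le|1-r\zeta|+(1-r)\le2|1-r\zeta|$. Therefore
\[
 \sup_{\lambda\in\D}\|k_\lambda\|_p^p
 \le2^p\int_\T\frac{dm(\zeta)}{|1-\zeta|^p}<\infty .
\]
Since $|k_\lambda|\ge1/2$ on $\cD$, every nonzero $\mu$ satisfies (2) for some
$C>0$. However, (1) fails for the point mass at $0$, as $f(z)=z$ shows.

Conditions (3) and (4) do not involve $p$, so they remain equivalent, and (4)
implies (1) as before. Finally, $k_\lambda$ is holomorphic and zero-free in a
disk containing $\cD$, so (1) applies to $f=k_\lambda^{1/p}$. This gives
$\int_\cD|k_\lambda|\,d\mu\ge C\|k_\lambda\|_1$, and (4) follows from
Theorem~\ref{main} with exponent $1$.
\end{proof}

\end{document}
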